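\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Khinchin's Theorem for Nodal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

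\begin{abstract}
Jakobson and Mangoubi proved that on a real analytic $n$-manifold almost no point lies infinitely often within $\mu^{-n-1-\eps}$ of the nodal set of an eigenfunction of frequency $\mu$, and they asked for the true exponent. We show that the exponent $n+1$ is attained, on any closed manifold, by a generic smooth metric with an elliptic closed geodesic. For almost every analytic metric near a flat torus we prove the full analogue of Khinchin's theorem and the Jarn\'{\i}k--Besicovitch dimension formula.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$. We study how closely the nodal sets of eigenfunctions approach a typical point of $M$. Fix a real orthonormal basis of solutions of
$$\Delta\phi_k+\mu_k^2\phi_k=0,$$
and put $\cN_k=\{\phi_k=0\}$. For a positive nonincreasing function $\psi$ let
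$$W(\psi)=\{x\in M:\ \dist(x,\cN_k)<\psi(\mu_k)\text{ for infinitely many }k\}.$$
Following Jakobson and Mangoubi \cite{JM}, we write $M(b,C)$ for this set when $\psi(\mu)=C\mu^{-b}$, and
$$E(M)=\sup\{b:\ \Vol(M(b,C))>0\text{ for some }C\}.$$

Call a closed geodesic \emph{elliptic} if its linearized Poincar\'e map has simple nonreal eigenvalues of modulus one. Let $\cE$ be the set of smooth metrics which have such a geodesic. It is $C^2$-open, and it is nonempty on every $M$. We prove

\begin{theorem}\label{thm:elliptic}
For $g$ in a $C^\infty$-residual subset of $\cE$ the spectrum is simple and the following hold.
\begin{itemize}
\item[(i)] For almost every $x$ in some nonempty open set,
$$\liminf_{k\to\infty}\mu_k^{n+1}\dist(x,\cN_k)=0.$$
In particular, $E(M)\ge n+1$.
\item[(ii)] For all $b\ge n+1$ and $C>0$,
\begin{equation}\label{dim}
\dim_H M(b,C)\ge n-1+\frac{n+1}{b}.
\end{equation}
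\end{itemize}
\end{theorem}

On $\TT^n=\RR^n/2\pi\ZZ^n$ we obtain a complete answer. For a constant symmetric matrix $t$ define $g_t$ by $g_t^{ij}=g^{ij}+t^{ij}$.

\begin{theorem}\label{thm:torus}
Every constant metric on $\TT^n$ has a $C^r$-neighborhood $\cU$, $r=r(n)$, with the following property. Let $g\in\cU$ be real analytic. Then for Lebesgue-almost every $t$ with $g_t\in\cU$, for every eigenbasis of $g_t$ and every $\psi$,
$$\Vol(W(\psi))=\begin{cases}0&\text{if }\ \sum_k\mu_k\psi(\mu_k)<\infty,\\ \Vol(\TT^n)&\text{if }\ \sum_k\mu_k\psi(\mu_k)=\infty,\end{cases}$$
and equality holds in \eqref{dim} for all $b\ge n+1$, $C>0$. In particular $E(M)=n+1$. If $g$ is only smooth, the divergence case and the inequality \eqref{dim} still hold.
\end{theorem}

The background to these results is

\begin{theorem}[\cite{JM}]\label{thm:JM}
If $g$ is real analytic and $\mu_k\delta$ is small, then the $\delta$-neighborhood of $\cN_k$ has volume comparable to $\mu_k\delta$. Consequently, $E(M)\le n+1$.
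\end{theorem}

This refines the bounds of Donnelly and Fefferman \cite{DF}; see \cite{GM} for smooth metrics. It gives the convergence case and the upper bound on the dimension in Theorem~\ref{thm:torus}. The lower bounds are of a different nature, since they require the nodal sets of \emph{different} eigenfunctions to be nearly independent. This may fail. In \cite{JM}, where the problem of finding $E(M)$ is posed, it is shown that $E=2$ for rectangular boxes of any dimension, and it is suggested that $E>2$ when the geodesic flow is ergodic. When eigenvalues are multiple the answer depends on the basis. On the square torus the product basis gives $2$, while the basis $\cos(\alpha\cdot x)$, $\sin(\alpha\cdot x)$ gives $n+1$ by the Khinchin--Groshev theorem \cite{Sp}. We know of no earlier metric with simple spectrum for which $E(M)>2$ was established.

For surfaces, Theorem~\ref{thm:elliptic} reaches all typical metrics except the Anosov ones.

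\begin{theorem}\label{thm:dim2}
On a closed surface there is a $C^2$-open and dense set of smooth metrics in which a $C^\infty$-generic metric either has an Anosov geodesic flow or satisfies $E(M)=3$. On the sphere and on the torus only the second case occurs.
\end{theorem}

The inequality $E(M)\le3$ here uses the preprint \cite{OA}; nothing else in the paper does. We do not settle the Anosov case.

Roughly, the proofs go as follows. KAM tori carry about $\mu^n$ complex quasimodes $u_\alpha$ of frequency about $\mu$ \cite{CdV,La,Po}. By time reversal they come in pairs $u_\alpha,\bar u_\alpha$ of equal energy, as observed by Shnirelman (see the addendum to \cite{La}). Quasimodes need not be close to eigenfunctions \cite{Ar}. The main step, Proposition~\ref{prop:good}, shows that after a typical tiny change of the metric a positive proportion of the pairs span true spectral subspaces, up to any power of $\mu^{-1}$. The idea of comparing the velocities of eigenvalues and quasi-eigenvalues comes from Hassell \cite{Ha}. It was applied to KAM systems by Gomes \cite{Go} and by Gomes and Hassell \cite{GH}, who obtained eigenfunctions with positive mass on the tori. To locate nodal sets within $\mu^{-n-1}$ we need much more precision than that.

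We then have many eigenfunctions close to $\sqrt2\,\Re(e^{i\vartheta_\alpha}u_\alpha)$, with unknown angles $\vartheta_\alpha$. On the torus their nodal sets are nearly independent whatever the angles are. In general we show that a second tiny change of the metric prescribes the angles at will, and we choose them at random.

\subsection{A Reader's Guide}
Sections~\ref{sec:tori} and~\ref{sec:quasi} set up the invariant tori and their quasimodes, and are mostly classical. Section~\ref{sec:good} passes from quasimodes to eigenfunctions. Section~\ref{sec:approx} reduces the theorems to a covering estimate at a single scale, and it can be read first. That estimate is proved for the torus in Section~\ref{sec:torus}, and near an elliptic geodesic in Section~\ref{sec:elliptic}. Section~\ref{sec:dim2} treats surfaces, and Section~\ref{sec:disc} lists what remains open. Throughout, $|\cdot|$ applied to a set denotes Lebesgue measure in coordinates.

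\section{Invariant Tori}\label{sec:tori}

Let $p(x,\xi)=|\xi|_g^2$. By a \emph{form} we mean a smooth real function on $T^*M$ which is a quadratic form on each fiber. Adding a small form to $p$ defines a new metric. The \emph{reflection} is the map $(x,\xi)\mapsto(x,-\xi)$. We fix the energy interval $J=[1/4,1/2]$.

\begin{definition}\label{def:KAM}
A \emph{KAM family} for $g$ consists of a bounded open convex set $D\subset\RR^n$, a compact set $\cC\subset D$, a symplectic embedding $\kappa:\TT^n\times D\to T^*M$, a function $K\in C^\infty(D)$ and forms $V_0,\dots,V_l$, with the properties below. We write $\av a(I)$ for the average of $a\circ\kappa$ over $\TT^n\times\{I\}$.
\begin{itemize}
\item[(K1)] $p\circ\kappa-K$ vanishes to infinite order on $\TT^n\times\cC$.
\item[(K2)] For some $c,\tau>0$, $|k\cdot\nabla K(I)|\ge c|k|^{-\tau}$ for $I\in\cC$, $k\in\ZZ^n\setminus0$.
\item[(K3)] The image of $\kappa$ is disjoint from its reflection.
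\item[(K4)] $\max_j|\av{V_j}(I)-\av{V_j}(\tilde I)|\ge c|I-\tilde I|$ for $I,\tilde I\in D$.
\item[(K5)] Let $\cT$ be the union of $\kappa(\TT^n\times\cC)$ and its reflection. For some $v>0$ the set $\cC_0=\{I\in\cC: K(I)\in\operatorname{int}J,\ \av{V_0}(I)>v\}$ satisfies
$$\int_{p^{-1}(J)\setminus\cT}\max(V_0,0)\,dx\,d\xi<\frac v4(2\pi)^n|\cC_0|.$$
\end{itemize}
\end{definition}

Property (K4) will separate the quasimodes from each other, and (K5) will separate them from the rest of the spectrum. We use a crude form of P\"oschel's theorem on Whitney smooth families of tori.

\begin{theorem}[\cite{Pos}]\label{thm:KAM}
Let $K^0$ be real analytic near a compact set $Z\subset\RR^n$, with $\nabla K^0$ a diffeomorphism there. There is $r=r(n)$ such that the following holds for small $\eta>0$. Let $D\subset Z$ be open and convex, and let $p$ be smooth, with $\|p-K^0\|_{C^r}\le\eta^r$ on the $\eta$-neighborhood of $\TT^n\times D$. Then {\rm(K1)} and {\rm(K2)} hold for some $K$, some $\cC$ with $|D\setminus\cC|\le\eta$, and a map $\kappa$ with a smooth generating function $I\cdot x+F(x,I)$, where $F$ is periodic in $x$ and $\|F\|_{C^2}\le\eta$.
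\end{theorem}

Below we write $I=(I_1,I')$, and similarly for $x$ and $\xi$.

\begin{lemma}\label{lem:flat}
Let $\eta>0$. Every smooth metric on $\TT^n$ which is sufficiently $C^r$-close to a given constant one has a KAM family with the following properties. The $V_j$ are a fixed basis of the forms with constant coefficients, $D=\{a<I_1<a',\ |I'|<2I_1\}$ for fixed $a,a'>0$, and $\kappa$ is generated by $S=I\cdot x+F(x,I)$, where $F$ is homogeneous of degree one in $I$ and $\|F\|_{C^2}\le\eta$.
\end{lemma}
\begin{proof}
Let $V_0=\xi_1^2-|\xi'|^2$ and $V_j=\xi_1\xi_j$ for $1\le j\le n$, and complete these to a basis. Take $a$ small and $a'$ large. For the constant metric, with $\kappa$ the identity, (K3) and (K4) hold. The left side of (K5) tends to zero with $|D\setminus\cC|$, while for a fixed small $v$ the right side does not. Hence (K3)--(K5) hold whenever $F$, $|D\setminus\cC|$ and the perturbation are small, and Theorem~\ref{thm:KAM} gives a KAM family.

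To make it homogeneous, choose a slice $\{I_1=\mathrm{const}\}$ in which $\cC$ has nearly full measure. Replace $F$ and $K$ by the homogeneous extensions, of degrees one and two, of their restrictions to the slice. Replace $\cC$ by a large compact part of the cone over its slice. Then (K1) persists because $p$ is homogeneous. So does (K2), because $\nabla K(I)$ is the rotation vector of the corresponding torus.
\end{proof}

\begin{lemma}\label{lem:ell}
Every $g$ in an open dense subset $\cE_0\subset\cE$ has a KAM family. Moreover, there is a coordinate patch which is met by every geodesic of the family, and over which $\xi_1>0$ on the image of $\kappa$.
\end{lemma}
\begin{proof}
Let $\cE_0$ consist of the metrics with a prime elliptic closed geodesic $\gamma$ which has nondegenerate twist and no resonances up to a large fixed order. This set is open, and it is dense in $\cE$ by \cite{KT}. Let $\Gamma\subset T^*M$ be the cone over the orbit of $\gamma$; it is disjoint from its reflection. The Birkhoff normal form (see \cite{Gu}) gives actions $I_1>0$ and $I_2,\dots,I_n\ge0$ near $\Gamma$, homogeneous of degree one, such that $p-K^0(I)$ vanishes to high order on $\Gamma=\{I'=0\}$. The function $K^0$ is analytic, and by the twist condition $\nabla K^0$ is a diffeomorphism near $I'=0$. Put
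$$D=\{a<I_1<a',\quad\beta\rho^2<I_j<\rho^2/\beta\ \ (j\ge2)\},$$
with $a$ small and $a'$ large. We fix a small $\beta$ and then let $\rho\to0$. Theorem~\ref{thm:KAM} with $\eta=\rho^{2n}$ gives (K1) and (K2), with $|D\setminus\cC|=o(|D|)$. Property (K3) is clear.

Take Fermi coordinates around an arc through which $\gamma$ passes only once. Over this patch $\Gamma=\{x'=\xi'=0,\ \xi_1>0\}$, which gives the last assertion. Let $\chi(x)\ge0$ be a cutoff supported in the patch and not identically zero on $\gamma$. For $j\ge2$ the quadratic Taylor part $Q_j$ of $\xi_1I_j$ along $\Gamma$ is a quadratic form in $(\xi_1x',\xi')$, and $\sum Q_j$ is positive definite in these variables. So
$$V_0=\chi\Bigl(\rho^2\xi_1^2-\sum_{j\ge2}Q_j\Bigr),\qquad V_1=p,\qquad V_j=\chi Q_j\quad(2\le j\le n)$$
are forms. In the variables $I_1$ and $z=I'/\rho^2$, the map $(\av{V_1},\rho^{-2}\av{V_2},\dots,\rho^{-2}\av{V_n})$ converges in $C^1$ to $(c_1I_1^2,c_2I_1z)$, where $c_1,c_2>0$. This gives (K4).

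In the rest of the proof $c,C$ do not depend on $\beta$ or $\rho$. On $p^{-1}(J)$ we have $V_0\le C\rho^2$, and $V_0>0$ only in $\{|I'|\le C\rho^2\}$ and its reflection. So the left side of (K5) is at most $(C\beta+o(1))\rho^{2n}$. On the other hand, $\av{V_0}>v:=c\rho^2$ when $|I'|<c\rho^2$. Hence the right side is at least $c\rho^{2n}$, and (K5) holds for small $\beta$.
\end{proof}

\section{Quasimodes}\label{sec:quasi}

Fix a metric with a KAM family, and let $H=-h^2\Delta$. We use the standard semiclassical calculus \cite{Du,Zw}, and denote the semiclassical Sobolev space by $H^2_h$. The actions are quantized as $I_\alpha=h(\alpha+\nu)$, $\alpha\in\ZZ^n$, where $\nu=\nu(h)\in[0,1)^n$ is determined by the action and Maslov classes of $\kappa$. The next proposition is classical \cite{CdV,La,Po}. We recall the construction, since we need all four properties.

\begin{proposition}\label{prop:quasi}
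There are a real symbol $K_h=K+O(h)$ and functions $u_\alpha$, defined for $\dist(I_\alpha,\cC)\le2h^{1/2}$, such that, uniformly in $\alpha$:
\begin{itemize}
\item[(a)] The functions $u_\alpha,\bar u_\alpha$ form an orthonormal system up to $O(h^\infty)$.
\item[(b)] $(H-E_\alpha)u_\alpha=O(h^\infty)$ in $C^\infty$, where $E_\alpha=K_h(I_\alpha)$.
\item[(c)] Let $A$ be a pseudodifferential operator with principal symbol $a$, let $\dist(I_\alpha,\cC)\le h^{1/2}$, and let $0<\eps<1/2$. Then
$$Au_\alpha=\sum_{|k|\le h^{-\eps}}a_{\alpha k}u_{\alpha+k}+O(h^\infty),$$
where $\sum_k|a_{\alpha k}|=O(1)$ and $a_{\alpha0}=\av a(I_\alpha)+O(h)$.
\item[(d)] Let $x_*$ be a regular value of the projection of $\kappa(\TT^n\times\{I_*\})$ to $M$. For $(x,I_\alpha)$ near $(x_*,I_*)$,
$$u_\alpha(x)=\sum_{j=1}^d a_{\alpha,j}(x)e^{iS_j(x,I_\alpha)/h}.$$
Here the graphs of $d_xS_j(\cdot,I)$ are the sheets of the torus, $\det\partial_x\partial_IS_j\ne0$, and the $a_{\alpha,j}$ are bounded in $C^\infty$ and bounded away from zero.
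\end{itemize}
\end{proposition}
\begin{proof}
Let $U$ be a Fourier integral operator quantizing $\kappa$ which is microlocally unitary near $\TT^n\times\cC$. It acts on the span of the functions $e_\alpha=(2\pi)^{-n/2}e^{i(\alpha+\nu)\cdot\varphi}$. Call a symbol \emph{flat} if it vanishes to infinite order on $\TT^n\times\cC$. By Egorov's theorem and (K1), $U^*HU$ has Weyl symbol $K+r_0+hr_1+\cdots$ near $\TT^n\times\cC$, with $r_0$ flat.

Let $\chi_0$ be smooth and even, equal to $0$ near the origin and to $1$ outside $(-c/2,c/2)$, with $c$ as in (K2). For a smooth real $q(\varphi,I)$ the function
$$f=\sum_{k\ne0}\hat q_k(I)\,\frac{\chi_0(|k|^\tau k\cdot\nabla K)}{ik\cdot\nabla K}\,e^{ik\cdot\varphi}$$
is smooth and real, and $\nabla K\cdot\partial_\varphi f-(q-\hat q_0)$ is flat. So successive conjugations by operators $\exp(ih^{j-1}\Op(f_j))$ turn each $r_j$ into a function of $I$ plus a flat symbol. After Borel summation we may assume that $U^*HU$ has symbol $K_h(I)$ plus a flat symbol. A flat symbol is $O(h^\infty)$ within distance $2h^{1/2}$ of $\cC$. Hence $u_\alpha=Ue_\alpha$ satisfies (b).

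Property (a) follows from unitarity and (K3). Property (c) is the Fourier expansion of the symbol of $U^*AU$. Property (d) is the local form of the Lagrangian state $Ue_\alpha$, whose principal symbol does not vanish.
\end{proof}

For the family of Lemma~\ref{lem:flat} we have $\nu=0$. There is a single sheet over the whole torus, and the construction gives
\begin{equation}\label{graph}
u_\alpha=|u_\alpha|e^{i\Theta_\alpha},\qquad|u_\alpha|\asymp1,\qquad\Theta_\alpha=S(x,\alpha)+\theta_\alpha(x),
\end{equation}
with $|u_\alpha|$ and $\theta_\alpha$ bounded in $C^\infty(\TT^n)$.

\section{Good Parameters - Bad Parameters}\label{sec:good}

In this section we show that many quasimodes become modes after a typical perturbation. For $t\in\RR^{l+1}$ let $g_t$ be the metric defined by $p+\sum t_jV_j$. We identify the $L^2$ spaces of different metrics by multiplying by the square root of the ratio of their volume densities. This does not affect signs. Then $-h^2\Delta_{g_t}$ becomes a real self-adjoint operator
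$$H_t=H+\sum t_j\hat V_j+O(|t|^2):\ H^2_h\to L^2,$$
where $\hat V_j$ is real and symmetric, with principal symbol $V_j$. Put
\begin{align*}
\cA_1&=\{\alpha:\ \dist(I_\alpha,\cC)\le h^{1/2}\},\\
\cA_0&=\{\alpha\in\cA_1:\ K(I_\alpha)\in\operatorname{int}J,\ \av{V_0}(I_\alpha)>v\}.
\end{align*}
Since $\cC$ is compact, $h^n\sum_{\cA_1}f(I_\alpha)\to\int_\cC f$ for every continuous $f$. In particular $\#\cA_0\ge(|\cC_0|-o(1))h^{-n}$.

\begin{definition}\label{def:good}
We call $t$ \emph{$N$-good} if there are $0<s<h^N$ and $\cA\subset\cA_0$ with $\#\cA\ge|\cC_0|h^{-n}/5$, such that for each $\alpha\in\cA$ there is $E'_\alpha$, $|E'_\alpha-E_\alpha|<h^N$, with these properties:
\begin{itemize}
\item[(i)] $H_t$ has exactly two eigenvalues, counted with multiplicity, in $[E'_\alpha-s,E'_\alpha+s]$, and both are at distance less than $sh^N$ from $E'_\alpha$;
\item[(ii)] $u_\alpha$ is at distance less than $h^N$ from the corresponding spectral subspace.
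\end{itemize}
Otherwise $t$ is \emph{$N$-bad}.
\end{definition}

Goodness is an open condition. The main proposition of the paper is

\begin{proposition}\label{prop:good}
For every $N\ge n$ there is an integer $L\ge N$ such that the $N$-bad parameters have relative measure $O(h)$ in the cube $[-h^L,h^L]^{l+1}$.
\end{proposition}

We need a standard fact from degenerate perturbation theory.

\begin{lemma}\label{lem:pert}
Let $G$ and $G+\sigma A$ be real self-adjoint uniformly elliptic semiclassical operators of second order, with $\|A\|_{H^2_h\to L^2}=O(1)$. Let $E=O(1)$ and let $\delta$ be small. Suppose $G$ has no spectrum in $\{\sigma\delta<|\lambda-E|<\sigma/\delta\}$, and let $P$ be its spectral projection on $\{|\lambda-E|\le\sigma\delta\}$. Then the part of $G+\sigma A$ with spectrum in $\{|\lambda-E|<\sigma/2\delta\}$ is conjugate, by a real isometry $O(\delta)$-close to the identity, to an operator $E+\sigma(PAP+O(\delta))$ on the range of $P$.
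\end{lemma}
\begin{proof}
On the circle $|z-E|=\sigma/2\delta$ we have $\|(G-z)^{-1}\|_{L^2\to H^2_h}=O(\delta/\sigma)$. So the Riesz projection $P'$ of $G+\sigma A$ equals $P+O(\delta)$. Conjugate by $P'P(PP'P)^{-1/2}$, and use $(G+\sigma A-E)P=\sigma AP+O(\sigma\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Put $\delta=h^{N+1}$ and $\theta=h^L$. By Weyl's law and the min-max principle, $H_t$ has at most $C_0h^{-n}$ eigenvalues below $1$. Fix an integer $q\ge4C_0/|\cC_0|$, and let
$$d=\theta h^{2n+2},\qquad s_i=d\,\delta^{4i}\quad(1\le i\le q).$$
Choose $L$ so large that
\begin{equation}\label{L}
\theta^2h^{-2}\le\delta^3s_q,\qquad\theta h^{-2}\le\delta.
\end{equation}

\emph{Step 1: separating the quasimodes from each other.}
Let $\eps=1/(4\tau+8)$. By (K2) and Taylor's formula,
\begin{equation}\label{near}
|E_{\alpha+k}-E_\alpha|\ge ch|k|^{-\tau}-Ch^{3/2}|k|^2\ge h^2\qquad(\alpha\in\cA_1,\ 0<|k|\le h^{-\eps}).
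\end{equation}
Dividing the coefficients in Proposition~\ref{prop:quasi}(c) by these differences, we get
\begin{equation}\label{homol}
\hat V_ju_\alpha=v_{\alpha j}u_\alpha-(H-E_\alpha)w_{\alpha j}+O(h^\infty),\qquad\|w_{\alpha j}\|_{H^2_h}=O(h^{-2}),
\end{equation}
with real numbers $v_{\alpha j}=\av{V_j}(I_\alpha)+O(h)$. Put $E_\alpha(t)=E_\alpha+\sum t_jv_{\alpha j}$. For $t$ in the cube,
\begin{equation}\label{qm}
(H_t-E_\alpha(t))\Bigl(u_\alpha+\sum t_jw_{\alpha j}\Bigr)=O(\theta^2h^{-2}).
\end{equation}

Call $t$ \emph{separated} if $|E_\alpha(t)-E_\beta(t)|\ge d$ for all distinct $\alpha,\beta\in\cA_1$. If $|\alpha-\beta|\le h^{-\eps}$, this inequality holds by \eqref{near}. Otherwise $\max_j|v_{\alpha j}-v_{\beta j}|\ge h$ by (K4), so it fails on a set of relative measure $O(h^{2n+1})$. There are $O(h^{-2n})$ pairs. Hence $t$ is separated outside a set of relative measure $O(h)$.

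\emph{Step 2: isolating clusters.}
Fix a separated $t$. The sets
$$\{\lambda:\ \delta^2s_i<|\lambda-E_\alpha(t)|<s_i/\delta\},\qquad\alpha\in\cA_0,\ 1\le i\le q,$$
are pairwise disjoint. So for some $i$, at most $|\cC_0|h^{-n}/4$ of them meet the spectrum of $H_t$. Fix this $i$ and discard those $\alpha$.

For the remaining $\alpha\in\cA_0$ let $P_\alpha$ be the spectral projection of $H_t$ on $\{|\lambda-E_\alpha(t)|\le\delta^2s_i\}$. By \eqref{L} and \eqref{qm},
\begin{equation}\label{proj}
P_\alpha u_\alpha=u_\alpha+O(\delta),\qquad P_\alpha u_\beta=O(\delta)\quad(\beta\in\cA_1,\ \beta\ne\alpha).
\end{equation}
Split the range of $P_\alpha$ orthogonally as $Y_\alpha\oplus Y'_\alpha$, where $Y_\alpha$ is spanned by $P_\alpha u_\alpha$ and $P_\alpha\bar u_\alpha$. We know nothing about $Y'_\alpha$. However, for most $\alpha$ it moves more slowly than $Y_\alpha$ when $t_0$ increases.

\begin{claim}\label{claim}
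For at most $|\cC_0|h^{-n}/2$ indices $\alpha$ there is a unit vector $y_\alpha\in Y'_\alpha$ with $(\hat V_0y_\alpha,y_\alpha)\ge v/2$.
\end{claim}
\begin{proof}[Proof of Claim]
By (K5) there is a real $b\in C_c^\infty(T^*M)$ with $b^2>V_0$ on $p^{-1}(J)$ and
$$\int_{T^*M\setminus\cT}b^2<\frac v4(2\pi)^n|\cC_0|.$$
Let $B=\Op(b)^*\Op(b)\ge0$. We have $(H-E_\alpha)y_\alpha=O(\theta)$ and $\dist(E_\alpha,J)=O(h)$. So G\aa rding's inequality gives $(By_\alpha,y_\alpha)\ge v/2-o(1)$. By \eqref{proj}, the $y_\alpha$ together with all $u_\beta,\bar u_\beta$, $\beta\in\cA_1$, have a Gram matrix within $O(\delta h^{-n})=o(1)$ of the identity. Therefore
\begin{align*}
\sum_\alpha(By_\alpha,y_\alpha)&\le(1+o(1))\operatorname{tr}B-\sum_{\beta\in\cA_1}\bigl((Bu_\beta,u_\beta)+(B\bar u_\beta,\bar u_\beta)\bigr)\\
&=(2\pi h)^{-n}\Bigl(\int_{T^*M}b^2-\int_\cT b^2+o(1)\Bigr),
\end{align*}
where we used Proposition~\ref{prop:quasi}(c). The claim follows.
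\end{proof}

Discard these indices too. A set $\cA$ of at least $|\cC_0|h^{-n}/5$ indices remains.

\emph{Step 3: extracting the pairs.}
Let $\alpha\in\cA$. Since $P_\alpha(H-E_\alpha)=O(\theta)$ from $H^2_h$ to $L^2$, \eqref{homol} and \eqref{proj} give
$$P_\alpha\hat V_0P_\alpha u_\alpha=v_{\alpha0}P_\alpha u_\alpha+O(\delta).$$
The same holds for $\bar u_\alpha$. So, up to $O(\delta)$, the operator $P_\alpha\hat V_0P_\alpha$ is block diagonal. It equals the scalar $v_{\alpha0}\ge v-O(h)$ on $Y_\alpha$, and it is less than $v/2$ on $Y'_\alpha$.

Let $\sigma\in[\delta s_i,s_i]$, and let $t'$ be obtained from $t$ by adding $\sigma$ to $t_0$. Then $H_{t'}=H_t+\sigma(\hat V_0+O(\theta))$. By Step 2, Lemma~\ref{lem:pert} applies with $E=E_\alpha(t)$ and $P=P_\alpha$. It shows that $H_{t'}$ has exactly two eigenvalues within $s=\sigma v/4$ of $E'_\alpha=E_\alpha(t')$. They are within $O(\sigma\delta)$ of $E'_\alpha$, and their spectral subspace is $O(\delta)$-close to $Y_\alpha$. Thus $t'$ is $N$-good.

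We have shown that each bad separated $t$ lies in one of the sets
$$Z_i=\{t\text{ bad}:\ t'\text{ is good for all }\sigma\in[\delta s_i,s_i]\}.$$
On a line in the $t_0$ direction, no two points of $Z_i$ are at a distance in $[\delta s_i,s_i]$. So $Z_i$ has relative measure at most $\delta$ in each interval of length $s_i$. By Fubini's theorem, $\bigcup Z_i$ has relative measure $O(\delta)$ in the cube.
\end{proof}

We will often pass from $L^2$ to $L^\infty$. If $w$ is $O(h^N)$ in $L^2$, and $(H-E_\alpha)w$ is $O(h^N)$ in all semiclassical Sobolev norms, then $\|w\|_\infty=O(h^{N-n/2})$ by elliptic regularity.

\section{Approximation by Nodal Sets}\label{sec:approx}

Let $\Omega$ be an open cube whose closure lies in a coordinate chart, and let $e_1$ be the first coordinate vector. From now on $h=2^{-m}$, and we put $r_m=h^{n+1}$. Let $X_m$ be the set of $x\in\Omega$ for which some $\phi_k$ with $2^{m-2}<\mu_k<2^m$ takes both signs on the segment $x+[-r_m,r_m]e_1$. Everything follows from the estimate
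\begin{equation}\label{cover}
|X_m\cap Q|>c|Q|.
\end{equation}
This is a ubiquity condition in the sense of Beresnevich, Dickinson and Velani \cite{BDV}, and the next proposition follows their approach.

\begin{proposition}\label{prop:metric}
Let $c>0$, and let $Q$ range over the rational cubes in $\Omega$.
\begin{itemize}
\item[(i)] Suppose that for every $Q$, \eqref{cover} holds for infinitely many $m$. Then for every $C>0$ the set $M(n+1,C)$ has full measure in $\Omega$, and \eqref{dim} holds.
\item[(ii)] Suppose that for every $Q$, \eqref{cover} holds for all large $m$. Then $W(\psi)$ has full measure in $\Omega$ whenever $\sum\mu_k\psi(\mu_k)=\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
Divide each line parallel to $e_1$ into closed intervals of length $r_m$. In each interval which meets some $\cN_k$ with $2^{m-2}<\mu_k<2^m$, mark the leftmost such point. Every point of $X_m$ is within $2r_m$ of a marked point on its line.

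(i) The set $\limsup X_m$ fills at least a fraction $c$ of every $Q$. By the Lebesgue density theorem it has full measure in $\Omega$. So on almost every line, the intervals of radius $2r_m$ around the marked points have a limsup set of full measure in $\Omega$. By Cassels' lemma \cite{Ca}, multiplying all the radii by a constant does not change the measure of such a limsup set. This proves the first assertion.

Let $b>n+1$ and $s=(n+1)/b$. The Mass Transference Principle \cite{BV} states that if $\rho_i\to0$ and the intervals $B(z_i,\rho_i^s)$ have a limsup set of full measure in an interval, then $\cH^s(\limsup B(z_i,\rho_i))=\infty$. Apply it to the marked points, with radii $c'2^{-mb}$ and $c'$ small. We find that $M(b,C)$ has infinite $\cH^s$-measure on almost every line through $\Omega$. By the slicing inequality \cite[2.10.25]{Fe}, $\cH^{n-1+s}(M(b,C))=\infty$.

(ii) Let $\eps_m=\min(1,c'\psi(2^m)/r_m)$, with $c'$ small. By Weyl's law and the monotonicity of $\psi$, $\sum\eps_m=\infty$. Let $A_m$ be the union, over all lines, of the intervals of radius $\eps_mr_m$ around the marked points. Then $\limsup A_m\subset W(\psi)$. An interval of length $\ell$ contains at most $\ell/r_m+3$ marked points. Together with \eqref{cover}, this gives for $m'\ge m\ge m_0(Q)$
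$$|A_m\cap Q|\ge c_1\eps_m|Q|,\qquad|A_m\cap A_{m'}\cap Q|\le C_1\Bigl(\eps_m\eps_{m'}+\eps_{m'}\frac{r_{m'}}{r_m}\Bigr)|Q|,$$
with $c_1,C_1$ independent of $Q$. Since $r_m$ decays geometrically, the second moment form of the Borel--Cantelli lemma gives $|Q\cap\limsup A_m|\ge c_2|Q|$. We conclude by the density theorem.
\end{proof}

The converse statements are immediate.

\begin{lemma}\label{lem:upper}
Suppose the upper bound for the volume in Theorem~\ref{thm:JM} holds. Then $\Vol(W(\psi))=0$ if $\sum\mu_k\psi(\mu_k)<\infty$, and $\dim_HM(b,C)\le n-1+(n+1)/b$ for $b\ge n+1$.
\end{lemma}
\begin{proof}
The first assertion is the Borel--Cantelli lemma, as in \cite{JM}. For the second let $\delta_k=C\mu_k^{-b}$. The $\delta_k$-neighborhood of $\cN_k$ is covered by $O(\mu_k\delta_k^{1-n})$ balls of radius $\delta_k$, and $\sum\mu_k\delta_k^s<\infty$ when $bs>n+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:torus}}\label{sec:torus}

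Let $\cU$ be the neighborhood given by Lemma~\ref{lem:flat} for a small $\eta$, and let $\Omega=(0,2\pi)^n$. Fix a smooth metric in $\cU$. We first sharpen \eqref{graph}.

\begin{lemma}\label{lem:phase}
For $\alpha\in\cA_1$, $\theta_\alpha$ is constant up to $O(h)$ in $C^\infty$.
\end{lemma}
\begin{proof}
The real part of $u_\alpha^{-1}(H-E_\alpha)u_\alpha=O(h^\infty)$ gives $h^2|d\Theta_\alpha|_g^2=E_\alpha+O(h^2)$. By (K1), $|d_xS(x,I_\alpha)|_g^2$ is constant up to $O(h^\infty)$. Hence $g^{ij}\partial_iS(x,I_\alpha)\partial_j\theta_\alpha$ is constant up to $O(h)$. In the angle variables $\varphi=\partial_IS(x,I_\alpha)$ this says that $\nabla K(I_\alpha)\cdot\partial_\varphi\theta_\alpha$ is constant up to $O(h)$ in $C^\infty$. As in \eqref{near}, $|k\cdot\nabla K(I_\alpha)|\ge c|k|^{-\tau}$ for $0<|k|\le h^{-\eps}$. So the corresponding Fourier coefficients of $\theta_\alpha$ are $O(h|k|^{-\infty})$. The higher modes contribute $O(h^\infty)$.
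\end{proof}

Thus, up to an additive constant,
$$\Theta_\alpha=\alpha\cdot x+F_\alpha(x),\qquad F_\alpha=F(x,\alpha)+O(h).$$
Let $J_\alpha\subset\RR/2\pi\ZZ$ be arbitrary arcs of a common length $\ell$, and put
$$T_\alpha=\{x:\ \alpha\cdot x+F_\alpha(x)\in J_\alpha\}.$$
In what follows the constants do not depend on the cube $Q$, but $h$ is small depending on $Q$. Since $\partial_1\Theta_\alpha\asymp1/h$, we have $|T_\alpha\cap Q|\asymp\ell|Q|$.

\begin{lemma}\label{lem:pair}
There is $C_2$ such that $|T_\alpha\cap T_\beta|\le C\ell^2$ whenever $|\alpha\wedge\beta|\ge C_2$. If $|\alpha\wedge\beta|\ge h^{-3/2}$, then $|T_\alpha\cap T_\beta\cap Q|\le C\ell^2|Q|$.
\end{lemma}
\begin{proof}
Let $\hat\alpha=\alpha/|\alpha|$, $\hat\beta=\beta/|\beta|$, and $\omega=|\hat\alpha-\hat\beta|\asymp h^2|\alpha\wedge\beta|$. Define $w(x)\in\operatorname{span}(\alpha,\beta)$ by $\alpha\cdot w=F_\alpha$ and $\beta\cdot w=F_\beta$. By homogeneity,
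$$\hat\alpha\cdot w=F(x,\hat\alpha)+O(h^2),\qquad(\hat\alpha-\hat\beta)\cdot w=F(x,\hat\alpha)-F(x,\hat\beta)+O(h^2).$$
Hence $\|dw\|_\infty\le C\eta+O(h^2/\omega)$, where $C$ depends only on $D$. This is at most $1/2$ if $\eta$ is small and $C_2$ is large. Then $y=x+w(x)$ is a $2$-bi-Lipschitz diffeomorphism of $\TT^n$. It maps $T_\alpha\cap T_\beta$ onto
$$\{y:\ \alpha\cdot y\in J_\alpha,\ \beta\cdot y\in J_\beta\}.$$
This set has density $(\ell/2\pi)^2$, since $\alpha$ and $\beta$ are linearly independent. It is periodic under a lattice with a cell of diameter $O(h/\omega)$. In the second case $h/\omega\to0$, which gives the local bound.
\end{proof}

\begin{proposition}\label{prop:cover}
There is $c>0$ such that for every $Q$, all small $h$ and every $2n$-good $t$, \eqref{cover} holds for every eigenbasis of $g_t$.
\end{proposition}
\begin{proof}
For each $\alpha\in\cA$ the basis contains an eigenfunction with $2^{m-2}<\mu_k<2^m$ which equals, for some $\vartheta_\alpha$,
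$$\sqrt2\,|u_\alpha|\cos(\alpha\cdot x+F_\alpha+\vartheta_\alpha)+O(h^{3n/2})$$
uniformly on $\TT^n$. Center $J_\alpha$ at $\pi/2-\vartheta_\alpha$, and take $\ell=c'h^n$ with $c'$ small. Then $T_\alpha\cap\Omega\subset X_m$.

The number of $\alpha\in\cA_1$ whose coordinates have greatest common divisor larger than $q$ is $O(h^{-n}/q)$. Remove them from $\cA$, for a large fixed $q$. For each remaining $\alpha$ there are $O(1)$ indices $\beta$ with $|\alpha\wedge\beta|<C_2$, because $\alpha\wedge\beta$ determines $\beta$ up to a multiple of $\alpha$. Also, only $o(h^{-2n})$ pairs satisfy $|\alpha\wedge\beta|<h^{-3/2}$. So the function $f=\sum_{\alpha\in\cA}1_{T_\alpha}$ satisfies
$$\int_Qf\ge c_1|Q|,\qquad\int_Qf^2\le C|Q|+o(1).$$
The Cauchy--Schwarz inequality gives \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We use the basis $V_j$ as coordinates on the space of matrices $t$. Let $Z(m,Q,c)$ be the set of $t$ for which \eqref{cover} fails for some eigenbasis of $g_t$. Let $P(c,L,Q,m_0)$ be the set of $t$ with $g_t\in\cU$ such that, for all $m\ge m_0$, $Z(m,Q,c)$ has relative outer measure at most $2^{-m/2}$ in the cube of radius $2^{-mL}$ around $t$.

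The set $P=P(c,L,Q,m_0)$ is bounded. Covering it by such cubes with bounded overlap, we see that $P\cap Z(m,Q,c)$ has outer measure $O(2^{-m/2})$. So almost every point of $P$ lies in only finitely many $Z(m,Q,c)$. Discard the exceptional null sets for all rational $c$ and $Q$ and all integers $L$ and $m_0$.

Let $t$ be a remaining parameter with $g_t\in\cU$. Apply Propositions~\ref{prop:good} and~\ref{prop:cover} with $g_t$ as the unperturbed metric. They give $c$ and $L$ such that, for every $Q$, $t$ lies in some $P(c,L,Q,m_0)$. Hence for every $Q$, \eqref{cover} holds for all large $m$ and all eigenbases of $g_t$. Proposition~\ref{prop:metric} gives the lower bounds. For analytic $g$, Theorem~\ref{thm:JM} and Lemma~\ref{lem:upper} give the upper bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:elliptic}}\label{sec:elliptic}

Fix $g\in\cE_0$, with the family of Lemma~\ref{lem:ell}. Its tori have several sheets over $M$, and Lemma~\ref{lem:pair} is not available.

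By Proposition~\ref{prop:good} we can choose, for each $N\ge n$, a value $h=2^{-m}$ and an $N$-good metric $g'=g_t$ with $|t|=O(h^N)$. We let $N\to\infty$, and $h\to0$ as fast as needed. Along a subsequence the measures $h^n\sum_{\alpha\in\cA}\delta_{I_\alpha}$ converge to a nonzero measure on $\cC$. Let $I_*$ be a point of its support.

Along a geodesic, a Lagrangian family of Jacobi fields is singular only at isolated times. So the projection of the torus over $I_*$ has regular points above the patch of Lemma~\ref{lem:ell}. By Sard's theorem its image contains a regular value $x_*$ in the patch. Choose a small cube $\Omega\ni x_*$ and a small ball $D_*\ni I_*$ on which Proposition~\ref{prop:quasi}(d) holds.

The covectors $d_xS_j(x_*,I_*)$ are distinct, have equal lengths, and have positive first components. After shrinking $\Omega$ and $D_*$ we therefore have, for $x\in\Omega$ and $I,\tilde I\in D_*$,
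\begin{gather}
\partial_1S_j(x,I)\ge c,\qquad|d_xS_1(x,I)-d_xS_1(x,\tilde I)|\ge c|I-\tilde I|,\label{s1}\\
|d_xS_j(x,I)+d_xS_k(x,I)-2d_xS_1(x,\tilde I)|\ge c\quad\text{unless }j=k=1.\label{s2}
\end{gather}
For a large integer $q$, fixed below, let $\cA'$ be the largest of the parts into which the cosets of $q\ZZ^n$ divide $\{\alpha\in\cA:I_\alpha\in D_*\}$. Then $\#\cA'\ge c_qh^{-n}$.

\begin{proposition}\label{prop:angles}
For any angles $\vartheta_\alpha$, $\alpha\in\cA'$, there is a metric $g''$ which has, for each $\alpha\in\cA'$, an eigenfunction with a simple eigenvalue $h^{-2}(E_\alpha+o(1))$, equal to
$$\sqrt2\,\Re(e^{i\vartheta_\alpha}u_\alpha)+O(h^{n+1})$$
uniformly on $M$. Along our sequence $g''\to g$ in $C^\infty$, uniformly in the angles.
\end{proposition}
\begin{proof}
We take $g''=(1+\sigma f)g'$, where $\sigma=sh^{N/2}$, $s$ is as in Definition~\ref{def:good}, and $f$ is a real function with $\|f\|_{C^j}=O(h^{-j})$ for all $j$. This gives the last assertion. The operator of $g''$ is $H_t+\sigma(A_f+O(h^N))$, where the formula for a conformal change gives
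$$A_f=-\tfrac12(fH+Hf)+\tfrac{n-2}4h^2(\Delta f).$$
For $w=\sqrt2\,\Re(e^{i\vartheta}u_\alpha)$ we get
\begin{equation}\label{form}
(A_fw,w)=(A_fu_\alpha,u_\alpha)+\Re\Bigl(e^{2i\vartheta}\int f\rho_\alpha\Bigr)+O(h^\infty),
\end{equation}
where $\rho_\alpha=(\frac{n-2}4h^2\Delta-E_\alpha)(u_\alpha^2)$. We will arrange that
\begin{equation}\label{moments}
\int f\rho_\alpha=h^ne^{-2i\vartheta_\alpha}+O(h^\infty)\qquad\text{for all }\alpha\in\cA'.
\end{equation}

Fix a nonzero $\chi\in C_c^\infty(\Omega)$, $\chi\ge0$, and put
$$f_\beta=\chi\,\bar a_{\beta,1}^2\,e^{-2iS_1(x,I_\beta)/h},\qquad G_{\alpha\beta}=\int f_\beta\rho_\alpha.$$
On $\Omega$ the function $\rho_\alpha$ is a sum of terms with phases $(S_j+S_k)/h$ and amplitudes bounded in $C^\infty$. The amplitude for $j=k=1$ is $-(n-1)E_\alpha a_{\alpha,1}^2+o(1)$. By \eqref{s2}, the other terms contribute $O(h^\infty)$ to $G_{\alpha\beta}$. Integrating by parts with the help of \eqref{s1}, we find
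$$|G_{\alpha\alpha}|\ge c,\qquad|G_{\alpha\beta}|\le C|\alpha-\beta|^{-n-1}\quad(\alpha\ne\beta),\qquad\int\bar f_\beta\rho_\alpha=O(h^\infty).$$
For large $q$ the matrix $(G_{\alpha\beta})_{\alpha,\beta\in\cA'}$ is diagonally dominant, so its inverse is bounded on $\ell^\infty$. Solve $\sum_\beta G_{\alpha\beta}z_\beta=e^{-2i\vartheta_\alpha}$, and put $f=2h^n\Re\sum z_\beta f_\beta$. This function satisfies \eqref{moments} and the required bounds.

Now apply Lemma~\ref{lem:pert} with $E=E'_\alpha$ and $\delta=h^{N/2}$. By \eqref{form} and \eqref{moments}, the resulting $2\times2$ matrix is within $O(h^{N/2})$ of a matrix whose eigenvalues differ by $2h^n$ and whose top eigenvector corresponds to $\vartheta=\vartheta_\alpha$. So the upper eigenvalue is simple, and its eigenfunction is within $O(h^{N/2-n})$ of $\sqrt2\,\Re(e^{i\vartheta_\alpha}u_\alpha)$ in $L^2$. For large $N$, elliptic regularity gives the uniform bound.
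\end{proof}

Let $X'_m\subset X_m$ be defined like $X_m$, using only eigenfunctions with simple eigenvalues.

\begin{proposition}\label{prop:cover2}
There is $c>0$ such that, for every cube $Q\subset\Omega$ and all small $h$ in our sequence, the angles can be chosen so that $g''$ satisfies $|X'_m\cap Q|>c|Q|$.
\end{proposition}
\begin{proof}
The constants below do not depend on $Q$. Consider the current $j_\alpha=\Im(\bar u_\alpha\,h\partial_1u_\alpha)$, which is bounded on $\Omega$. The cross terms between different sheets oscillate, so by \eqref{s1}
$$\int_Qj_\alpha\,dx=\sum_j\int_Q|a_{\alpha,j}|^2\,\partial_1S_j\,dx+o(1)\ge2c_1|Q|.$$
Hence there is $Q'\subset Q$, $|Q'|\ge c_2|Q|$, such that each $x\in Q'$ satisfies $j_\alpha(x)\ge c_1$ for at least $c_2h^{-n}$ indices $\alpha\in\cA'$. For such $x$ and $\alpha$,
$$\Im\bigl(\bar u_\alpha(x)\,u_\alpha(x+r_me_1)\bigr)=h^nj_\alpha(x)+O(h^{2n})\asymp h^n.$$
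So the two values of $u_\alpha$ have modulus $\asymp1$, and the angle between them is $\asymp h^n$.

Choose the $\vartheta_\alpha$ independently and uniformly. With probability at least $c_3h^n$, the values of $\Re(e^{i\vartheta_\alpha}u_\alpha)$ at $x$ and at $x+r_me_1$ have opposite signs and modulus at least $c_3h^n$. In that case $x\in X'_m$ by Proposition~\ref{prop:angles}. These events are independent for different $\alpha$, so one of them occurs with probability at least $1-e^{-c_2c_3}$. It remains to integrate over $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
The only property of the coordinates used in this section is $\partial_1S_j(x_*,I_*)>0$. So we may take $\Omega$ to be a rational cube in one of countably many fixed charts.

For such $\Omega$, rational $c>0$, a rational cube $Q\subset\Omega$ and an integer $m_0$, let $\cO(\Omega,c,Q,m_0)$ be the set of metrics for which $|X'_m\cap Q|>c|Q|$ for some $m\ge m_0$. This set is open, since simple eigenvalues and their eigenfunctions depend continuously on the metric. Hence its boundary is nowhere dense. Remove from $\cE_0$ these countably many boundaries, and also the meager set of metrics with a multiple eigenvalue \cite{Uh}. A residual subset of $\cE$ remains.

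Let $g$ belong to it. By Propositions~\ref{prop:angles} and~\ref{prop:cover2} there are $\Omega$ and $c$ such that $g$ lies in the closure of $\cO(\Omega,c,Q,m_0)$ for all $Q$ and $m_0$. Therefore $g$ lies in all these sets, and Proposition~\ref{prop:metric}(i) completes the proof.
\end{proof}

\section{Dimension two}\label{sec:dim2}

\begin{proof}[Proof of Theorem~\ref{thm:dim2}]
Contreras and Mazzucchelli \cite{CM} proved that on a closed surface the smooth metrics which have an elliptic closed geodesic or an Anosov geodesic flow contain a $C^2$-open and dense set. The sphere and the torus carry no Anosov geodesic flows \cite{Kl}. For a generic metric in $\cE$, Theorem~\ref{thm:elliptic} gives $E(M)\ge3$.

On any smooth surface the $\delta$-neighborhood of $\cN_k$ has area at most $C\delta$ times the length of $\cN_k$ \cite[\S10]{JM}. By \cite{OA} this length is at most $C\mu_k$. So Lemma~\ref{lem:upper} applies. It gives $E(M)\le3$, and also equality in \eqref{dim}.
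\end{proof}

Without \cite{OA}, the bound $E(M)\le7/2$ of \cite[\S10]{JM} is still available.

\section{Discussion}\label{sec:disc}

Our results show that ergodicity is not needed for $E(M)>2$. Near a flat torus the value $2$ can occur only on a null set of parameters, and the typical value is the largest one which Theorem~\ref{thm:JM} allows. It is natural to conjecture that $E(M)=n+1$ for a generic metric on every manifold. Our method says nothing about negative curvature, where no quasimodes of comparable precision are known.

Two questions about Theorem~\ref{thm:elliptic} also remain. First, we do not know whether (i) holds almost everywhere on $M$, since we control the eigenfunctions only over the projection of the tori. Second, for smooth metrics in dimension $n\ge3$ we do not know whether $E(M)\le n+1$. This would follow from the upper bound of Theorem~\ref{thm:JM} on average over the spectrum.

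\end{document}
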